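\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{On the factorization method at transmission eigenvalues for scatterers with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
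The factorization and linear sampling methods for penetrable scatterers are justified only when
the wavenumber is not an interior transmission eigenvalue. Since corners always scatter, this
restriction has been expected to disappear for scatterers with a corner. It does not disappear
for the classical range test. We prove that it does once convergence of the Picard series is
replaced by its rate of growth. At every wavenumber the regularized series grows subexponentially
exactly on the closure of the scatterer, and in the plane its rate is the exterior Green function.

For a general scatterer and a simple eigenvalue, this test works if and only if the wavenumber is
not non-scattering. At a simple eigenvalue the normalized series converges to the squared modulus
of the eigenfunction, and its growth gives the blow-up exponent at a non-convex corner.
\end{abstract}

\maketitle
\tableofcontents

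\section{Introduction}

\noindent
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with $\R^d\setminus\overline D$
connected, and let the refractive index $n\in L^\infty(\R^d)$ be real and equal to $1$ outside $D$.
Put $m=n-1$ and fix a wavenumber $k>0$. An incident wave $v$ produces the scattered wave $u_v$,
which is the radiating solution of
\begin{equation}\label{eq_scat}
(\Delta+k^2n)u_v=-k^2mv\qquad\text{in }\R^d .
\end{equation}
The far-field operator $F$ on $L^2(\Sph^{d-1})$ maps $g$ to the far-field pattern produced by the
Herglotz wave $v_g(x)=\int_{\Sph^{d-1}}e^{ikx\cdot\hat y}g(\hat y)\,d\hat y$. The inverse problem
is to find $D$ from $F$. We assume throughout that there are a sign $\sigma=\pm1$ and a compact
set $K\subset D$ such that
\begin{equation}\label{eq_sign}
\sigma m\ \text{ has a positive lower bound on every compact subset of }D\setminus K .
\end{equation}

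The linear sampling method \cite{CK96} and the factorization method \cite{Ki99,KG08} decide whether
$z\in D$ by comparing $F$ with the function $\phi_z(\hat x)=e^{-ik\hat x\cdot z}$. The operator $F$
is normal. Let $g_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $\mu_j$. The
indicator of the factorization method is the regularized Picard series
\begin{equation}\label{eq_W}
W_\eps(z):=\big\langle(F^*F+\eps^2)^{-1/2}\phi_z,\phi_z\big\rangle
=\sum_j\frac{|\langle\phi_z,g_j\rangle|^2}{\sqrt{|\mu_j|^2+\eps^2}} .
\end{equation}
Kirsch's range test says that, as $\eps\to0$, this stays bounded in $D$ and is unbounded outside
$\overline D$. It requires that $k$ is not an interior transmission eigenvalue (ITEV), i.e.\ that
\begin{equation}\label{eq_ite}
(\Delta+k^2)v=0,\quad(\Delta+k^2n)w=0\quad\text{in }D,\qquad v-w\in H^2_0(D),
\end{equation}
has no non-trivial solution $v,w\in L^2(D)$. We call such a $v$ an interior transmission
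eigenfunction (ITEF). There are infinitely many real ITEVs when $\sigma m\ge c>0$ in $D$
\cite{CGH10}, and they depend on the unknown scatterer.

\medskip\noindent
This restriction was a main motivation for the study of corner scattering. Bl\aa sten,
P\"aiv\"arinta and Sylvester \cite{BPS14} proved that a right angled corner scatters every incident
wave, so that $F$ is injective for all $k$. They concluded in their introduction that the two
sampling methods will work for such scatterers. Their theorem has been extended to many other
singularities (see e.g.\ \cite{EH15,PSV17,EH18,SS21,CV23}), but the conclusion about reconstruction
does not follow from injectivity. Cakoni, Colton and Haddar \cite{CCH10} showed that, when $F$ has
dense range, the waves computed by the linear sampling method blow up at an ITEV for almost every
$z\in D$. The range identity of \cite{Le09}, which would have made the factorization method
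independent of ITEVs, was disproved by Furuya \cite{Fu19,Fu21}. In fact the range test fails at
every ITEV, with or without corners (Remark \ref{rem_fail}). Other algorithms, such as the
monotonicity method \cite{GH18}, avoid the restriction by using a different indicator.

Our main result is that the conclusion of \cite{BPS14} is nevertheless correct, if one asks how
fast \eqref{eq_W} grows. Let $\mathcal C_\omega=\{r>0,\ 0<\theta<\omega\}$ be the planar sector of
angle $\omega\in(0,2\pi)\setminus\{\pi\}$. We say that the scatterer \emph{has a corner} if, after
a rigid motion, there are $r_0>0$ and $m_0\ne0$ such that
$D\cap B_{r_0}=(\mathcal C_\omega\times\R^{d-2})\cap B_{r_0}$ and in this set
\begin{equation}\label{eq_corner}
|m(x)-m_0|\le C|x|^\gamma\ \text{ for some }\gamma\in(0,1]\ \text{ if }d=2,
\qquad\quad m=m_0\ \text{ if }d\ge3 .
\end{equation}
The corner may be convex or non-convex, and homogeneous polygons and polyhedra are included.
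Growth is measured on the scale
\[
L=L(\eps):=\frac{\log(1/\eps)}{\log\log(1/\eps)} .
\]
For $d=2$ we let $\G$ be the Green function of $\R^2\setminus\overline D$ with pole at infinity,
normalized by $\G(z)=\log|z|+O(1)$ and extended by zero to $\overline D$. The following theorem is
a consequence of Propositions \ref{prop_Lambda} and \ref{prop_main}.

\begin{theorem}\label{thm_main}
Suppose that the scatterer has a corner. Then for every $k>0$
\[
\lim_{\eps\to0}\frac{\log W_\eps(z)}{L(\eps)}=0\quad\text{for }z\in\overline D,\qquad\quad
\liminf_{\eps\to0}\frac{\log W_\eps(z)}{L(\eps)}>0\quad\text{for }z\notin\overline D .
\]
If $d=2$, then $L^{-1}\log W_\eps\to\G$ locally uniformly in $\R^2$. All of this remains true if
$W_\eps$ is computed from any operator $F_\eps$ with $\|F_\eps-F\|\le\eps$.
\end{theorem}

\noindent
The corner cannot be omitted. Call $k$ \emph{non-scattering} if some solution of $(\Delta+k^2)v=0$
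in a neighbourhood of $\overline D$, not identically zero in $D$, produces a zero far-field
pattern. Every real ITEV of a homogeneous ball is of this kind. The next theorem says that it is
these wavenumbers, rather than the ITEVs, that obstruct the test. Here $N$ is the eigenspace
defined in section \ref{sec_pre}. It is the space of ITEFs when $|m|$ is bounded below near $\p D$.

\begin{theorem}\label{thm_iff}
Let $I(z):=\liminf_{\eps\to0}L^{-1}\log W_\eps(z)$. No corner is assumed.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is non-scattering, then $I(z)>0$ for almost every $z\in\R^d$.
\item If $k$ is not non-scattering and $\dim N\le1$, then $\{I=0\}=\overline D$.
\end{enumerate}
\end{theorem}

\medskip\noindent
We also determine what the method shows inside $D$ at an ITEV. Bl\aa sten and Pohjola \cite{BP25}
proved that ITEFs can blow up like $r^{-\alpha}$ at a non-convex corner, and observed that such
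functions are never incident or total waves. Both the function and the exponent can still be read
from the far field.

\begin{theorem}\label{thm_growth}
Suppose that $N$ is spanned by one function $v$, and let $z,z'\in D$ with $v(z')\ne0$. Then
$W_\eps(z)/W_\eps(z')\to|v(z)/v(z')|^2$.

Suppose in addition that $d=2$, that the scatterer has a corner with $\omega\in(\pi,2\pi)$, that
$\p D\setminus\{0\}$ is smooth, and that
\begin{equation}\label{eq_sing}
v-\chi(r)\Theta(\theta)r^{-\alpha}\in H^{s_0}(D),\qquad0<1-\alpha<s_0<1,
\end{equation}
where $\chi$ is a cut-off function at the corner and $0\not\equiv\Theta\in C^\infty[0,\omega]$. Then
\[
\lim_{\eps\to0}\frac{\log W_\eps(z')}{\log\log(1/\eps)}=2(1-\alpha)\Big(2-\frac\omega\pi\Big).
\]
\end{theorem}

\noindent
The singular ITEFs constructed in \cite{BP25} have the form \eqref{eq_sing}. Simplicity of the
eigenvalue is an additional assumption.

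\medskip\noindent
The idea of the proofs is that $W_\eps$ behaves like the reciprocal of a Christoffel function, with
the Herglotz waves of norm $\|g\|\le\eps^{-1/2}$ in the role of the polynomials of degree $L/2$.
For polynomials the link with the Green function is classical Bernstein--Walsh theory \cite{Ra95},
and it was used for shape reconstruction in \cite{GPSS09}. Transition asymptotics for the
factorization method are the subject of the recent preprint \cite{PL26}. Our concern is what
happens at an ITEV. There the indicator grows in $D$ as fast as an ITEF can be approximated by
Herglotz waves, so we need a lower bound for the approximation error.

The known corner theorems say that an ITEF is not analytic at the corner. This is not enough, since
a non-analytic function can be approximated exponentially fast along a subsequence. Moreover the
approximating waves may vanish to higher and higher order at the corner. The main work is to
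exclude this.

\medskip\noindent
Section \ref{sec_pre} collects growth and decay estimates for the Helmholtz equation. Section
\ref{sec_cond} relates $W_\eps$ to the approximation of ITEFs and proves Theorem \ref{thm_iff}.
Theorem \ref{thm_main} is proved in section \ref{sec_corner} and Theorem \ref{thm_growth} in
section \ref{sec_growth}. Section \ref{sec_last} treats the linear sampling method, derives a lower
bound for the wave scattered by a corner, and lists some open problems.

\section{Preliminaries}\label{sec_pre}

\noindent
The parameter $\eps$ is small, and the positive constants $c,C$ never depend on it. By Stirling's
formula we have for fixed $\nu>0$
\begin{equation}\label{eq_stirling}
\lceil\nu L\rceil!=\eps^{-\nu+o(1)},\qquad e^{\nu L}=\eps^{o(1)},\qquad\log(1/\eps)=e^{o(L)} .
\end{equation}
Let $\Phi$ be the radiating solution of $(\Delta+k^2)\Phi=-\delta_0$. Far-field patterns are
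normalized so that $\Phi(\cdot-z)$ has the pattern $\phi_z$. Then
$\Im\int(\Phi*f)\bar f\,dx=c_k\|(\Phi*f)_\infty\|^2$, with $c_k>0$, for compactly supported
$f\in L^2$. Note that $v_g(z)=\langle g,\phi_z\rangle$. For the solvability of \eqref{eq_scat},
Rellich's lemma, the normality of $F$ and the density of Herglotz waves among the $L^2(D)$
solutions of the Helmholtz equation, see \cite{CK19,CCH22,KG08}.

Replace $K$ in \eqref{eq_sign} by a compact neighbourhood of it in $D$, and put
$\varrho=|m|+1_K$. This weight is bounded, and it is bounded below on compact subsets of $D$. Let
$X$ be the closure of the Herglotz waves in $L^2(D,\varrho\,dx)$. Its elements solve the Helmholtz
equation in $D$, and convergence in $X$ implies locally uniform convergence in $D$. We set
\[
N:=\{v\in X:\ (u_v)_\infty=0\},\qquad\quad\|g\|_\eps^2:=\|v_g\|_X^2+\eps\|g\|^2 .
\]
For $v\in N$, Rellich's lemma gives $u_v=0$ outside $D$, and $\|u_v\|_{H^2(\R^d)}\le C\|v\|_X$.
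Every ITEF belongs to $N$, and the converse holds if $|m|$ is bounded below near $\p D$. When there
is a corner we take $r_0$ so small that $kr_0\le1$ and $\varrho\ge c$ in $D\cap B_{r_0}$.

We shall use the three-ball inequality in the following form. If $(\Delta+a)p=0$ in $B(x,4r)$,
where $a\in\R$ and $16|a|r^2\le1$, then for $0<\rho\le r$
\begin{equation}\label{eq_3ball}
\sup_{B(x,r)}|p|\le C_d\Big(\sup_{B(x,\rho)}|p|\Big)^{\vartheta}
\Big(\sup_{B(x,4r)}|p|\Big)^{1-\vartheta},\qquad\vartheta=\frac{\log2}{\log(4r/\rho)} .
\end{equation}
Indeed, by the Bessel expansion the mean of $|p|^2$ over $\p B(x,t)$ is comparable to a series
$\sum c_lt^{2l}$ with $c_l\ge0$, and such a series is log-convex in $\log t$.

\begin{lemma}\label{lem_growth}
Suppose that $\|g\|_\eps\le1$. The following bounds hold uniformly in $g$.
\begin{enumerate}[label=(\alph*)]
\item For each $\eta>0$ there is a neighbourhood of $\overline D$ in which $|v_g|\le C_\eta e^{\eta L}$.
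\item If $\nu>1/2$ and $|x|\le R$, then $|v_g(x)|\le C_{\nu,R}\big(A(1+|x|)\big)^{\nu L}$, where $A$
depends only on $D$.
\item If there is a corner, then $\sup_{B_r}|v_g|\le Cr^{-d/2}e^{C\sqrt r\,L}$ for all small $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $v_g$ of degree $M=\lceil\nu L\rceil$, where $\nu>1/2$. By
\eqref{eq_stirling} we have $|v_g-P|\le C\eps^{-1/2}(kR)^{M+1}/(M+1)!\le1$ in $B_R$. Thus $P$ is
bounded on a fixed ball in $D$, and Chebyshev's inequality on lines through its centre gives (b).

Since $D$ is Lipschitz, there are $t_0,C_0>0$ with the following property. If $\delta$ is small and
$\dist(x,\p D)\le\delta$, then for some unit vector $e$ the points $x+te$, $C_0\delta\le t\le t_0$,
lie in $D$ at distance at least $\delta$ from $\p D$. At all points of $D$ this far from the
boundary, $|P|\le C_\delta$ by interior estimates. Chebyshev's inequality on the segment gives
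$|P(x)|\le C_\delta e^{CM\sqrt\delta}$, which proves (a). For (c) take $\delta=r$ and $t_0<r_0/2$,
so that $C_\delta=C\delta^{-d/2}$.
\end{proof}

\noindent
The next lemma is a version of the usual estimate from the far field to the near field, cf.\ \cite{BL21}.

\begin{lemma}\label{lem_small}
Let $K_0\subset B_R$ be compact with connected complement. Let $U$ be a radiating solution of the
Helmholtz equation outside $K_0$, with $\|U\|_{L^1(B_{3R}\setminus K_0)}\le1$ and
$\|U_\infty\|^2\le\eps$.
\begin{enumerate}[label=(\alph*)]
\item If $0<\nu<1/2$, then $|U(x)|\le C(3R/|x|)^{\nu L}$ on each compact subset of $\{|x|\ge3R\}$.
\item On each compact subset of $\R^d\setminus K_0$ we have $|U|+|\nabla U|\le Ce^{-cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=\sum_lh_l(k|x|)Y_l(\hat x)$, where $h_l(t)=t^{1-d/2}H^{(1)}_{l+d/2-1}(t)$ and $Y_l$ is a
spherical harmonic of degree $l$. Then $\sum\|Y_l\|^2\le C\eps$. Uniformly in $l$ and locally
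uniformly in $t>0$, we have $|h_l(t)|\asymp(1+l)^{d/2-2}\,l!\,(2/t)^l$. On a sphere $|x|=r\ge2R$
the terms with $l\le\nu L$ have $L^2$-norm at most $\eps^{1/2-\nu+o(1)}$. The remaining terms have
norm at most $C(2R/r)^{\nu L}$, since $U$ is bounded on $|x|=2R$. Interior estimates give (a). Part
(b) follows from (a) by using \eqref{eq_3ball} along chains of balls.
\end{proof}

\noindent
In the plane we need a consequence of H\"ormander's weighted estimate for $\bar\p$.

\begin{lemma}\label{lem_carleman}
Let $u\in H^2(\R^2)$ be supported in $B_R$, and let $h$ be continuous and subharmonic near its
support. Then $\|e^hu\|_{L^2}\le C_R\|e^h(\Delta+k^2)u\|_{L^2}$, with $C_R$ independent of $h$.
\end{lemma}

\begin{proof}
By mollification we may take $h$ smooth. Put $\varphi=h+k^2|x|^2/4$ and
$A=e^\varphi\bar\p e^{-\varphi}$. Since $A^*A-AA^*=\frac12\Delta\varphi\ge k^2/2$, we have
$\|e^\varphi\bar\p u\|^2\ge\frac{k^2}2\|e^\varphi u\|^2$, and the same holds for $\p$. As
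$\Delta=4\p\bar\p$, this gives $\|e^\varphi\Delta u\|\ge2k^2\|e^\varphi u\|$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem_subharmonic}
Let $\eps_j\to0$ and $L_j=L(\eps_j)$, and let $\Omega\subset\R^2$ be a domain. Suppose that near
each compact subset of $\Omega$, for large $j$, the functions $U_j$ solve the Helmholtz equation
and satisfy $|U_j|\le e^{CL_j}$. Then
\[
\psi(x):=\inf_{\delta>0}\ \limsup_{j\to\infty}\ L_j^{-1}\log\sup_{B(x,\delta)}|U_j|^2
\]
is subharmonic in $\Omega$, or identically $-\infty$.
\end{lemma}

\begin{proof}
The function $\psi$ is upper semicontinuous. Let $h$ be harmonic near a closed disc
$\overline B\subset\Omega$, with $\psi<h$ on $\p B$. By compactness,
$|U_j|^2+|\nabla U_j|^2\le Ce^{L_jh}$ for large $j$ in an annulus around $\p B$. Apply Lemma
\ref{lem_carleman} with the weight $-L_jh/2$ to $\chi U_j$, where $\chi=1$ on $B$ and $\nabla\chi$
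is supported in the annulus. We get $\|e^{-L_jh/2}U_j\|_{L^2(B)}\le C$, and so $\psi\le h$ in $B$.
\end{proof}

\section{A condition for the method to work}\label{sec_cond}

\noindent
We first adapt the factorization of \cite{Ki99,KG08} to the case where the middle operator has a
kernel. We write $|F|=(F^*F)^{1/2}$.

\begin{lemma}\label{lem_factor}
The space $N$ is finite dimensional, and $\langle|F|g,g\rangle\asymp\dist_X(v_g,N)^2$.
Consequently, uniformly in $z$ and $\eps$,
\begin{equation}\label{eq_W_sup}
W_\eps(z)\asymp\sup_{g\ne0}\frac{|v_g(z)|^2}{\dist_X(v_g,N)^2+\eps\|g\|^2} .
\end{equation}
\end{lemma}

\begin{proof}
Define $T$ on $X$ by $\langle Tv,h\rangle_X=k^2\int_Dm(v+u_v)\bar h\,dx$. The function
$m-\sigma\varrho$ is supported in $K$, and the maps $v\mapsto v|_K$ and $v\mapsto u_v|_D$ are
compact into $L^2$. Hence $T-\sigma k^2I$ is compact. Since $u_v=\Phi*(k^2m(v+u_v))$ and $m$ is real,
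\[
\langle Tv,v_g\rangle_X=\langle(u_v)_\infty,g\rangle,\qquad
\Im\langle Tv,v\rangle_X=c_k\|(u_v)_\infty\|^2 .
\]
Therefore $N=\ker T=\ker\Im T$, and $\dim N<\infty$. Both $T$ and $T^*$ vanish on $N$, so
$t(v):=\langle Tv,v\rangle_X$ depends only on the component of $v$ orthogonal to $N$. We claim that
for some $\beta>0$
\[
\sigma\Re t(v)+\beta\Im t(v)\ge c\dist_X(v,N)^2 .
\]
Otherwise there are unit vectors $v_j\perp N$ with $\sigma\Re t(v_j)+j\Im t(v_j)\le1/j$. Then
$\Im t(v_j)\to0$, so every weak limit lies in $N\cap N^\perp=\{0\}$. By compactness
$\sigma\Re t(v_j)\to k^2$, which is a contradiction.

As $t(v_g)=\langle Fg,g\rangle$, the form of $\sigma\Re F+\beta\Im F$ is comparable to
$\dist_X(v_g,N)^2$, and so it dominates $c|\langle Fg,g\rangle|$. Taking $g=g_j$ gives
$\sigma\Re\mu_j+\beta\Im\mu_j\asymp|\mu_j|$. By normality the form is thus comparable to that of
$|F|$. Finally \eqref{eq_W_sup} follows from
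$\langle A^{-1}\phi,\phi\rangle=\sup_g|\langle g,\phi\rangle|^2/\langle Ag,g\rangle$, with
$A=(F^*F+\eps^2)^{1/2}\asymp|F|+\eps$.
\end{proof}

\begin{remark}\label{rem_fail}
Let $z\in D$. By \eqref{eq_W_sup}, $W_\eps(z)$ stays bounded if and only if
$|v(z)|\le C\dist_X(v,N)$ on $X$, that is, if and only if all $v\in N$ vanish at $z$. At an ITEV
the range test therefore rejects almost every point of $D$.
\end{remark}

\noindent
We now separate the geometry from the effect of $N$. Define
\[
\Lambda_\eps(z):=\sup_{g\neq0}\frac{|v_g(z)|^2}{\|g\|_\eps^2},\qquad
E_\eps(v):=\min_g\big(\|v-v_g\|_X^2+\eps\|g\|^2\big).
\]
Let $E_\eps\in(0,1]$ be the minimum of $E_\eps(v)$ over the unit sphere of $N$, and let $E_\eps=1$
if $N=\{0\}$. If $v$ is the orthogonal projection of $v_g$ on $N$, then
$E_\eps\|v\|_X^2\le\|v_g-v\|_X^2+\eps\|g\|^2$. So \eqref{eq_W_sup} gives
\begin{equation}\label{eq_sandwich}
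c\,\Lambda_\eps(z)\le W_\eps(z)\le C\,\Lambda_\eps(z)/E_\eps .
\end{equation}
The choice $g=\phi_z$ shows that $\Lambda_\eps\ge c$.

\begin{proposition}\label{prop_Lambda}
We have $L^{-1}\log\Lambda_\eps\to0$ uniformly on $\overline D$, and
$\liminf L^{-1}\log\Lambda_\eps(z)>0$ for $z\notin\overline D$. If $d=2$, then
$L^{-1}\log\Lambda_\eps\to\G$ locally uniformly.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem_growth}(a). Let $z\notin\overline D$, and let $g_z$ represent the
functional $g\mapsto v_g(z)$ in the norm $\|\cdot\|_\eps$. Then $\|g_z\|_\eps^2=\Lambda_\eps(z)$ and
$\phi_z=(\Phi*\varrho v_{g_z})_\infty+\eps g_z$. Hence
\[
U:=\Lambda_\eps(z)^{-1/2}\big(\Phi(\cdot-z)-\Phi*\varrho v_{g_z}\big)
\]
is bounded in $L^1_{\rm loc}$ and satisfies $\|U_\infty\|^2\le\eps$. Take a small $\delta$ and
$\chi\in C_0^\infty(B(z,2\delta))$ equal to $1$ near $\overline B(z,\delta)$. Testing
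$(\Delta+k^2)U$ against $\chi e^{ikx_1}$ gives
\begin{equation}\label{eq_annulus}
\Lambda_\eps(z)^{-1/2}\le C_\delta\sup_{\delta\le|x-z|\le2\delta}|U(x)| .
\end{equation}
Lemma \ref{lem_small}(b), with $K_0=\overline D\cup\overline B(z,\delta/2)$, proves the second claim.

Let $d=2$, $\eps_j\to0$ and $z_j\to z$. Apply Lemma \ref{lem_subharmonic} in $\R^2$ to extremal
waves for $\Lambda_{\eps_j}(z_j)$, normalized by $\|g\|_{\eps_j}=1$. By Lemma \ref{lem_growth},
$\psi\le0$ on $\overline D$ and $\psi\le\log(A(1+|x|))$. The maximum principle gives $\psi\le\G$, so
$\limsup L_j^{-1}\log\Lambda_{\eps_j}(z_j)\le\G(z)$.

For the opposite inequality we may assume $z\notin\overline D$. Apply Lemma \ref{lem_subharmonic}
in $\R^2\setminus(\overline D\cup\{z\})$ to the functions $U$ belonging to $(\eps_j,z_j)$. Now
$\psi\le0$, and $\psi\le\log(3R/|x|)$ for large $x$ by Lemma \ref{lem_small}(a). So $\psi+\G$ is
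subharmonic and bounded above, with non-positive upper limits on $\p D$. The maximum principle for
functions bounded above ignores the two points $z$ and $\infty$ (see \cite{Ra95}), and hence
$\psi\le-\G$. By \eqref{eq_annulus},
$\liminf L_j^{-1}\log\Lambda_{\eps_j}(z_j)\ge\inf_{B(z,3\delta)}\G$. Let $\delta\to0$.
\end{proof}

\noindent
The method thus works whenever $\log(1/E_\eps)=o(L)$. We record two facts about the minimizer $g$
in $E_\eps(v)$, which is defined for every $v\in L^2(D,\varrho\,dx)$. Put $f=\varrho(v-v_g)$ and
$U=\Phi*f$. The Euler--Lagrange equation is $U_\infty=\eps g$, and therefore
\begin{equation}\label{eq_dual}
E_\eps(v)=\int_Df\bar v\,dx,\qquad\|U_\infty\|^2\le\eps E_\eps(v),\qquad
\|f\|_{L^2}+\|U\|_{H^2(B_R)}\le C_RE_\eps(v)^{1/2}.
\end{equation}
This is the usual duality between Runge approximation and unique continuation, cf.\ \cite{RS19}.
Secondly, if $v\in N$, then $E_\eps(v)\to0$ and $v_g\to v$ in $X$. Using this $g$ in
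\eqref{eq_W_sup} we obtain
\begin{equation}\label{eq_W_lower}
W_\eps(z)\ge c_z/E_\eps(v)\qquad\text{if }z\in D,\ v(z)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_iff}]
By \eqref{eq_sandwich} and Proposition \ref{prop_Lambda}, $I\ge0$ everywhere and $I>0$ outside
$\overline D$.

(a) Let $v$ be a non-scattering wave. Take a cut-off function $\chi$ supported in its domain, with
$\chi=1$ near $\overline D$. By \eqref{eq_dual} and Lemma \ref{lem_small}(b),
\[
E_\eps(v)=-\int U\,\overline{(\Delta+k^2)(\chi v)}\,dx\le Ce^{-cL}E_\eps(v)^{1/2}.
\]
So $E_\eps(v)\le Ce^{-2cL}$. In particular $v\in N$, and \eqref{eq_W_lower} gives $I>0$ in
$D\setminus\{v=0\}$.

(b) If $\liminf L^{-1}\log(1/E_\eps)=0$, then $I=0$ on $\overline D$ by \eqref{eq_sandwich}.
Otherwise $N$ is spanned by a function $v$ with $E_\eps(v)\le e^{-2bL}$ for some $b>0$ and all
small $\eps$. Define $\eps_j$ by $L(\eps_j)=j$, and let $h_j$ be the minimizers. Then
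$\|h_{j+1}-h_j\|_{\eps_{j+1}}\le Ce^{-bj}$. By Lemma \ref{lem_growth}(a) with $\eta=b/2$, the waves
$v_{h_j}$ converge uniformly in a neighbourhood of $\overline D$. Their limit extends $v$, so $k$
is non-scattering.
\end{proof}

\section{Approximation of ITEFs near a corner}\label{sec_corner}

\noindent
This section is devoted to the following quantitative form of corner scattering.

\begin{proposition}\label{prop_main}
If the scatterer has a corner, then $\log(1/E_\eps)=o(L)$ for every $k>0$.
\end{proposition}

\noindent
We argue by contradiction. Suppose that there are $b>0$ and a sequence $\eps\to0$ along which we
can find functions $v$ and $p=v_g$, depending on $\eps$, with
\begin{equation}\label{eq_contra}
v\in N,\qquad\|v\|_X=1,\qquad\|v-p\|_X\le e^{-bL},\qquad\|g\|_\eps\le2 .
\end{equation}
We first show that $p$ cannot be very small at the corner.

\begin{lemma}\label{lem_lower}
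For each fixed $B>0$ and $s=L^{-B}$ we have $\|p\|_{L^2(D\cap B_s)}\ge e^{-o(L)}$.
\end{lemma}

\begin{proof}
Let $e$ be the unit vector bisecting $\mathcal C_\omega$. Fix a small $\kappa$ such that
$B(te,16\kappa t)\subset D\cap B_{r_0}$ for $t\le r_0/2$, and put $q(t)=\sup_{B(te,\kappa t)}|v|$.
Since $N$ is a finite dimensional space of analytic functions, $q(r_0/2)\ge c$. If
$t\le t'\le(1+\kappa/2)t$, then $B(t'e,\kappa t')\subset B(te,2\kappa t)$, and \eqref{eq_3ball}
gives $q(t')\le Ct^{-d/2}q(t)^{1/3}$. Iterating this $O(\log(1/t))$ times, we find $\beta\ge1$ with
$q(t)\ge\exp(-Ct^{-\beta})$.

Now take $t=L^{-1/(2\beta)}$. From \eqref{eq_contra} and Lemma \ref{lem_growth}(c) we get
\[
\sup_{B_{2t}}|p|\ge e^{-C\sqrt L},\qquad\sup_{B_{13t}}|p|\le\exp\big(CL^{1-1/(4\beta)}\big).
\]
We may assume that $s\le t$. Use \eqref{eq_3ball} with centre $se/2$, $\rho=\kappa s$ and $r=3t$.
Here $\vartheta\ge c/\log L$, so $\log\sup_{B(se/2,\kappa s)}|p|\ge-CL^{1-1/(4\beta)}\log L$. An
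interior estimate finishes the proof.
\end{proof}

\noindent
The assumption $\omega\ne\pi$ enters through the characteristic equation of the clamped plate. For
a homogeneous polynomial $P$ on $\R^2$, let $\|P\|$ be its supremum on the unit circle.

\begin{lemma}\label{lem_poly}
If $P$ is a homogeneous polynomial of degree $j$ on $\R^2$, then
\[
\|P\|\le(2+j)^C\Big(\|\Delta^2P\|+\sum_{\theta\in\{0,\omega\}}
\big(|P|+|\p_\theta P|\big)\big|_{r=1}\Big),
\]
where $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
Write $P=r^j\sum c_le^{il\theta}$ with $|l|\le j$ and $j-l$ even. The operator $\Delta^2$
multiplies $c_l$ by the integer $(j^2-l^2)((j-2)^2-l^2)$. Hence $|c_l|\le\|\Delta^2P\|$ for
$|l|<j-2$. For $j\ge3$ the remaining part is a combination of $\cos j\theta$, $\sin j\theta$,
$\cos(j-2)\theta$ and $\sin(j-2)\theta$. The matrix of their four boundary values has entries
$O(j)$ and determinant $\pm4(\sin^2\zeta\omega-\zeta^2\sin^2\omega)$, where $\zeta=j-1$. This is
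bounded away from zero, because $|\sin\zeta\omega|\le(\zeta-2+2|\cos\omega|)|\sin\omega|$ for
integers $\zeta\ge2$. For $j\le2$ it suffices to note that a non-zero $P$ cannot vanish to second
order on two distinct lines.
\end{proof}

\subsection{Edges in dimension $d\ge3$}
Here $m=m_0$ near the edge. We replace $u_v$ by an analytic function and estimate its Taylor
coefficients. This is a quantitative counterpart of the power series method of \cite{EH15}.

\begin{proof}[Proof of Proposition \ref{prop_main} for $d\ge3$]
Fix a small $r$, to be chosen at the end, and rescale $B_r$ to the unit ball. Put $a=k^2r^2$,
$a'=(1+m_0)a$ and $u=u_v$. In $B_1$ we then have
\[
(\Delta+a)p=0,\qquad(\Delta+a')u=(a-a')v1_D,\qquad|p|\le C_re^{\eta L},\quad\eta:=C\sqrt r,
\]
by Lemma \ref{lem_growth}(c). Below, only the constants $C_r$ depend on $r$. The radii and the
exponents in the three-ball inequalities do not, since $|a|$ and $|a'|$ are small.

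The function $p$ extends holomorphically to a fixed complex ball, with a bound of the same form.
Let $\Pi_1,\Pi_2$ be the hyperplanes containing the two faces. By the Cauchy--Kovalevskaya theorem
the equation $(\Delta+a')U^i=(a-a')p$ has a solution with zero Cauchy data on $\Pi_i$. It is
holomorphic and bounded by $C_re^{\eta L}$ in a complex ball of fixed radius $\delta$.

Let $\Omega_i$ be the union of $D\cap B_\delta$ and a small ball centred at an interior point of
the $i$-th face. The function $(U^i-u)1_D$ belongs to $H^2(\Omega_i)$ and vanishes on a half ball.
Its image under $\Delta+a'$ has $L^2$-norm at most $C_re^{-bL}$. Subtract a volume potential of the
same size and apply \eqref{eq_3ball} along a chain of balls. We find that $U^1-u$ and $U^2-u$ have
$L^2$-norm at most
\[
\Upsilon:=C_re^{(\eta-\vartheta b)L}
\]
on a fixed ball in $D\cap B_\delta$, where $\vartheta>0$. The difference $U^1-U^2$ solves the
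homogeneous equation in all of $B_\delta$. After decreasing $\vartheta$, it is therefore bounded by
$\Upsilon$ in $B_{\delta/2}$, and then, together with its gradient, in a fixed complex ball.

Put $U=U^1$ and make one more fixed dilation, keeping the notation $a,a'$. In the polydisc of
radius $2$ we then have $|U|\le C_re^{\eta L}$ and $(\Delta+a)(\Delta+a')U=0$, and the Cauchy data
of $U$ on both complexified hyperplanes are $O(\Upsilon)$. Write $x=(x',y)\in\R^2\times\R^{d-2}$
and $U=\sum_jU_j(x',y)$, with $U_j$ homogeneous of degree $j$ in $x'$. Then
\[
\Delta_{x'}^2U_j=-(2\Delta_y+a+a')\Delta_{x'}U_{j-2}-(\Delta_y+a)(\Delta_y+a')U_{j-4}.
\]
Let $J\ge2$. For $0\le j\le J$ let $A_j$ be the supremum of $\|U_j(\cdot,y)\|$ over the polydisc of
radius $2-j/J$, and let $A_j=0$ for $j<0$. Lemma \ref{lem_poly} and Cauchy's estimates give
\[
A_j\le J^C(A_{j-2}+A_{j-4}+\Upsilon),\qquad\text{and so}\qquad A_j\le J^{C'J}\Upsilon .
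\]
For $j>J$ we only use $\|U_j(\cdot,y)\|\le C_re^{\eta L}$. Choose $J=\lfloor cL/\log L\rfloor$, with
$c$ so small that $J^{C'J}\le e^{\vartheta bL/2}$. Differentiating the series termwise, we obtain
for $|x|\le1/L$
\[
|p|=\frac{|(\Delta+a')U|}{|a-a'|}\le C_rL^Ce^{\eta L}\big(e^{-\vartheta bL/2}+L^{-J}\big)
\le C_re^{(\eta-c')L},
\]
where $c'>0$ does not depend on $r$. We now choose $r$ so that $\eta<c'$. This contradicts Lemma
\ref{lem_lower} with $B=2$.
\end{proof}

\subsection{Planar corners with a H\"older continuous index}
In this case no analytic replacement of $u_v$ is available. We use instead Kondratiev's Mellin
transform method \cite{Ko67}, keeping track of the dependence on the weight. For $v\in N$ put
\[
\M_v(r):=\|v\|_{L^2(D\cap B_r)}+r^{-2}\|u_v\|_{L^2(B_r)} .
\]

\begin{lemma}\label{lem_mellin}
There is $B>0$ such that for all $v\in N$, all $\tau\ge2$ with $\tau\omega/\pi$ an integer, and all
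$0<r\le s\le r_0$,
\begin{equation}\label{eq_mellin}
\M_v(s)\le(\tau^Bs)^\tau\big(r^{-\tau}\M_v(r)+\|v\|_X\big).
\end{equation}
\end{lemma}

\begin{proof}
On the strip $S=\R\times(0,\omega)$ let $\mathcal L_\pm=(\p_t+\tau\pm1)^2+\p_\theta^2$. We first
show that if $U\in H^2_0(S)$ and $V,R_1,R_2,R_3\in L^2(S)$ satisfy $\mathcal L_+U=V+R_1$ and
$\mathcal L_-V=R_2+\p_tR_3$, then
\begin{equation}\label{eq_strip}
\|U\|+\|V\|\le C\tau\big(\|R_1\|+\|R_2\|+\|R_3\|\big)
\end{equation}
in $L^2(S)$. Take the Fourier transform in $t$ and put $\zeta=\tau+i\xi$. By conjugation we may
assume $\xi\ge0$. The fundamental solutions $e^{i(\zeta\pm1)|\theta|}/(2i(\zeta\pm1))$ of
$\p_\theta^2+(\zeta\pm1)^2$ are $O(1/|\zeta|)$. Since $\hat U\in H^2_0(0,\omega)$, we get
$\|\hat U\|\le C\|\hat V+\hat R_1\|$. We also get
\[
\hat V=V_0+V_1,\qquad V_0=c_1e^{i(\zeta-1)\theta}+c_2e^{i(\zeta-1)(\omega-\theta)},\qquad
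\|V_1\|\le C(\|\hat R_2\|+\|\hat R_3\|).
\]
The integrals of $\hat V+\hat R_1$ against $e^{i(\zeta+1)\theta}$ and
$e^{i(\zeta+1)(\omega-\theta)}$ vanish. This is a linear system for $(c_1,c_2)$ with the matrix
\[
\frac{e^{i\zeta\omega}}{\zeta}
\begin{pmatrix}\sin\zeta\omega&\zeta\sin\omega\\ \zeta\sin\omega&\sin\zeta\omega\end{pmatrix}.
\]
By the choice of $\tau$ we have $\sin\zeta\omega=\pm i\sinh\xi\omega$. Therefore
\[
|\sin\zeta\omega\pm\zeta\sin\omega|\ge\max\{|\sin\omega|,\ \sinh\xi\omega-\xi\}\ge ce^{\xi\omega},
\]
and the inverse matrix has norm at most $C|\zeta|$. The four exponentials have $L^2$-norm at most
$C(1+\xi)^{-1/2}$. Hence
$\|V_0\|\le C|\zeta|(1+\xi)^{-1}\|\hat R_1+V_1\|\le C\tau\|\hat R_1+V_1\|$, and Plancherel's theorem
gives \eqref{eq_strip}.

Now let $t=\log|x|$, $U=|x|^{-\tau-1}u_v$ and $V=-k^2m_0|x|^{1-\tau}v$. By \eqref{eq_scat} and
\eqref{eq_corner},
\[
|\mathcal L_+U-V|+|\mathcal L_-V|\le C|x|^\gamma(|U|+|V|).
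\]
Put $R=c\tau^{-1/\gamma}$ and suppose first that $s\le R/4$. Let $\chi(t)$ be equal to $1$ for
$r/2\le|x|\le R/4$ and supported in $r/4\le|x|\le R/2$, with bounded derivatives. Apply
\eqref{eq_strip} to $\chi U$ and $\chi V$. If $c$ is small, the terms with $|x|^\gamma$ are
absorbed. The commutators are
\[
[\mathcal L_+,\chi]U=2\chi'(\p_t+\tau+1)U+\chi''U,\qquad
[\mathcal L_-,\chi]V=\p_t(2\chi'V)+(2(\tau-1)\chi'-\chi'')V .
\]
Caccioppoli's inequality gives $\|\nabla u_v\|_{L^2(B_{\rho/2})}\le C\rho\M_v(\rho)$. We conclude that
\[
\big\||x|^{-\tau}(|v|+|x|^{-2}|u_v|)\big\|_{L^2(D\cap\{r/2<|x|<R/4\})}
\le C\tau^24^\tau\big(r^{-\tau}\M_v(r)+R^{-\tau}\M_v(R)\big).
\]
Since $\M_v(\rho)\le C\rho^{-2}\|v\|_X$, this implies \eqref{eq_mellin} for a large $B$. The same
bound for $\M_v$ gives \eqref{eq_mellin} directly when $s>R/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main} for $d=2$]
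Let $N_0$ consist of those $w\in N$ for which $\M_w(r)=O(r^j)$ for every $j$, and let $N_1$ be its
orthogonal complement in $N$. Letting $r\to0$ in \eqref{eq_mellin} gives
\begin{equation}\label{eq_flat}
\M_w(s)\le(\tau^Bs)^\tau\|w\|_X,\qquad w\in N_0 .
\end{equation}
On the other hand there is $J$ such that
\begin{equation}\label{eq_nonflat}
\M_w(r)\ge r^J\|w\|_X,\qquad w\in N_1,\quad0<r<1/J .
\end{equation}
If not, there are unit vectors $w_j\in N_1$ and $r_j\to0$ with $\M_{w_j}(r_j)\le r_j^j$. By
\eqref{eq_mellin}, a limit point $w$ of the $w_j$ satisfies $\M_w(s)\le(\tau^Bs)^\tau$ for
arbitrarily large $\tau$. Then $w$ is a unit vector in $N_0\cap N_1$, which is impossible.

Write the function in \eqref{eq_contra} as $v=v_0+v_1$ with $v_i\in N_i$. Use \eqref{eq_flat} with
$\tau\in[L,L+\pi/\omega]$ and $s=L^{-B-1}$. We get $\|p-v_1\|_{L^2(D\cap B_s)}\le Ce^{-bL}$, and
Lemma \ref{lem_lower} then shows that $\|v_1\|_X\ge e^{-o(L)}$. So $w=v_1/\|v_1\|_X$ and
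$\tilde p=p/\|v_1\|_X$ satisfy
\[
\|w-\tilde p\|_{L^2(D\cap B_s)}\le e^{-bL/2},\qquad\sup_{B_1}|\tilde p|\le e^{CL}.
\]
Define $r<s$ by $r^{2J+1}=e^{-bL/2}$. Then $e^{CL}$ is a fixed power of $1/r$. Hence the Taylor
polynomial $P$ of $\tilde p$ of a sufficiently large degree $J'$, \emph{independent of $\eps$},
satisfies
\begin{equation}\label{eq_near_poly}
\|w-P\|_{L^2(D\cap B_r)}\le2r^{2J+1}.
\end{equation}
By \eqref{eq_nonflat} we have $r^{2J}\le\M_w(\rho)\le Cr^{-4}$ for $r^2\le\rho\le r$. This range
contains about $\log_2(1/r)$ dyadic scales, so $\M_w(\rho)\le C\M_w(\rho/2)$ for one of them. With
this $\rho$ put
\[
\check w(x)=\frac{\rho\,w(\rho x)}{\M_w(\rho)},\qquad\check u(x)=\frac{u_w(\rho x)}{\rho\,\M_w(\rho)} .
\]
These are bounded in $L^2(\mathcal C_\omega\cap B_1)$, and
$\Delta\check u=-k^2m_0\check w1_{\mathcal C_\omega}+o(1)$ in $L^2(B_1)$. By \eqref{eq_near_poly},
$\check w$ is within $o(1)$ of the polynomials of degree at most $J'$. Along a subsequence,
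$\check w$ therefore converges in $L^2$ to a harmonic polynomial $P_0$, and $\check u$ converges
weakly in $H^2_{\rm loc}(B_1)$ to a function $u_0$. By the choice of $\rho$ the two limits are not
both zero.

The function $u_0$ vanishes outside the sector and solves $\Delta u_0=-k^2m_0P_0$ inside it. This
equation has a polynomial solution with zero Cauchy data on the line $\theta=0$. By unique
continuation it equals $u_0$ in $\mathcal C_\omega\cap B_1$. It is thus a biharmonic polynomial
with zero Cauchy data on both sides of the sector. Lemma \ref{lem_poly}, applied to its homogeneous
parts, gives $u_0=0$. Then $P_0=0$ as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For exact data combine \eqref{eq_sandwich} with Propositions \ref{prop_Lambda} and \ref{prop_main}.
If $\|F_\eps-F\|\le\eps$, then each of the operators $F_\eps^*F_\eps+\eps^2$ and $F^*F+\eps^2$ is at
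most three times the other. Since $t\mapsto-t^{-1/2}$ is operator monotone, $W_\eps$ changes by at
most a factor $\sqrt3$.
\end{proof}

\section{Growth of the indicator at a non-convex corner}\label{sec_growth}

\noindent
Assume that $N$ is spanned by $v$, and that $z,z'\in D$ with $v(z')\ne0$. Since $\Lambda_\eps(z')$
is bounded, \eqref{eq_sandwich} and \eqref{eq_W_lower} give $W_\eps(z')\asymp1/E_\eps(v)\to\infty$.
Put $q=v(z)/v(z')$. The functional $h\mapsto h(z)-qh(z')$ is bounded on $X$ and vanishes on $N$. By
Lemma \ref{lem_factor}, $(F^*F+\eps^2)^{-1/4}(\phi_z-\bar q\phi_{z'})$ stays bounded. Hence
\[
W_\eps(z)^{1/2}=|q|\,W_\eps(z')^{1/2}+O(1),
\]
which is the first part of Theorem \ref{thm_growth}. As $\log L\sim\log\log(1/\eps)$, the second
part follows from the next proposition.

\begin{proposition}
Under the assumptions of the second part of Theorem \ref{thm_growth} we have
$E_\eps(v)=L^{-2(1-\alpha)\lambda+o(1)}$, where $\lambda=2-\omega/\pi$.
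\end{proposition}

\begin{proof}
Write $E=E_\eps(v)$, normalize $\|v\|_X=1$, and fix a small $\eta>0$. The exterior angle at the
corner is $\lambda\pi<\pi$, so $\G(x)\ge c\dist(x,D)^{1/\lambda}$ on bounded sets.

We begin with the upper bound. Let $f$ and $U$ be as in \eqref{eq_dual}, and let $B_R$ be a large
disc. Apply Lemma \ref{lem_carleman} to $U$, cut off in $B_{2R}\setminus B_R$, with $h=c'L\G$. Here
$h=0$ on the support of $f$. If $c'$ is small, the cut-off terms are controlled by Lemma
\ref{lem_small}(b). So $\|e^{c'L\G}U\|_{L^2(B_R)}\le C\sqrt E$. With $\ell=L^{-\lambda+\eta}$ it
follows that $U$ has $L^2$-norm at most $C\ell^2\sqrt E$ on the part of $B_R$ where
$\dist(x,D)\ge\ell$.

Each disc $Q$ of radius $C_0\ell$ centred on $\p D$ contains a disc $Q'$ of radius $\ell$ lying in
that part. Poincar\'e's inequality gives
$\|U\|_{L^2(Q)}\le C(\ell^2\|\nabla^2U\|_{L^2(Q)}+\|U\|_{L^2(Q')})$. Summing over a covering of
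bounded overlap, we get
\[
\|U\|_{L^2(B_R\setminus D_\ell)}\le C\ell^2\sqrt E,\qquad D_\ell:=\{x\in D:\dist(x,\p D)>\ell\}.
\]
Let $0<s<1-\alpha$. By \eqref{eq_sing}, $v\in H^s(D)$. Extend $v$ to a function in $H^s(\R^2)$
supported in $B_{R/2}$, and let $v^\ell$ be its mollification at scale $\ell$. Then
$\|v-v^\ell\|_{L^2}\le C\ell^s$. The function $(\Delta+k^2)v^\ell$ vanishes in $D_\ell$ and has
$L^2$-norm at most $C\ell^{s-2}$. Thus
\[
E=\int f\,\overline{(v-v^\ell)}\,dx-\int U\,\overline{(\Delta+k^2)v^\ell}\,dx\le C\ell^s\sqrt E .
\]
Letting $s\to1-\alpha$ and $\eta\to0$ gives the upper bound.

For the lower bound let $p=v_g$ be the minimizer, so that $\|g\|_\eps\le1$, and now put
$\ell=L^{-\lambda}$. Let $\Sigma$ be the sector $\mathcal C_\omega\cap B_{r_0/2}$, translated by
$\ell$ along its bisector into $D$. Then $\dist(\Sigma,\R^2\setminus D)\ge3c\ell$. The exterior
Green function $\G_\Sigma$ of $\Sigma$ is at most $C\ell^{1/\lambda}=C/L$ on $B_{c\ell}$. Take a
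cut-off function $\chi$ that vanishes within distance $c\ell$ of $\Sigma$ and outside $B_{2R}$, and
equals $1$ at the points of $B_R$ at distance at least $2c\ell$ from $\Sigma$.

Apply Lemma \ref{lem_carleman} to $\chi p$ with $h=-AL\G_\Sigma$. The cut-off terms near $\Sigma$
are at most $L^C$, by interior estimates in $D$. Those in $B_{2R}\setminus B_R$ are bounded if $A$
is large, by Lemma \ref{lem_growth}(b). We obtain $\|p\|_{L^2(B_{c\ell})}\le L^C$. So on $B_\rho$,
with $\rho=\ell L^{-\eta}$, the wave $p$ differs from its Taylor polynomial of degree $J$ by at
most $C_JL^{C-\eta J}$.

By scaling, the distance in $L^2(D\cap B_\rho)$ from $\Theta r^{-\alpha}$ to the polynomials of
degree at most $J$ equals $c_J\rho^{1-\alpha}$, with $c_J>0$. By Sobolev embedding, the remainder
in \eqref{eq_sing} has norm $O(\rho^{s_0})$ there. Hence
\[
C\sqrt E\ge c_J\rho^{1-\alpha}-C\rho^{s_0}-C_JL^{C-\eta J}.
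\]
For a large fixed $J$ this gives $E\ge cL^{-2(1-\alpha)(\lambda+\eta)}$.
\end{proof}

\section{Relation to corner scattering and open problems}\label{sec_last}

\noindent
The expectation stated in \cite{BPS14} also concerns the linear sampling method. That method uses
the norm of the Tikhonov solution $g_{z,\eps}=(F^*F+\eps^2)^{-1}F^*\phi_z$ of the equation
$Fg=\phi_z$. We now treat it, and also give the injectivity of $F$ a quantitative form.

\begin{corollary}
Suppose that the scatterer has a corner, and let $k>0$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item For all $R,\delta>0$ there is $c>0$ such that $\|Fg\|\ge c\sup_{B_R}|v_g|^{2+\delta}$ whenever
$\|g\|=1$.
\item We have $z\in\overline D$ if and only if
$\limsup_{\eps\to0}L^{-1}\log\big(\eps\|g_{z,\eps}\|^2\big)\le0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $0<\eta<1$. By \eqref{eq_sandwich}, Lemma \ref{lem_growth}(b) and Proposition
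\ref{prop_main}, we have $W_\eps\le C\eps^{-\eta}$ on $B_R$ for $0<\eps\le\|F\|$. Hence
$|v_g(z)|^2\le C\eps^{-\eta}(\|Fg\|+\eps)$. Let $\eps\to\|Fg\|$.

(b) Put $V_t=t\|g_{z,t}\|^2=\sum_jt|\mu_j|^2(|\mu_j|^2+t^2)^{-2}|\langle\phi_z,g_j\rangle|^2$. By
(a) no $\mu_j$ is zero, and a termwise comparison gives
\[
V_\eps\le W_\eps(z)\le C\int_0^\infty\frac{V_t}{t+\eps}\,dt .
\]
The first inequality and Theorem \ref{thm_main} settle the case $z\in\overline D$. Conversely,
suppose that for each $\eta\in(0,1)$ we have $V_t\le Ce^{\eta L(t)}$ for small $t$. Since
$L(t)\le L(\eps)+\log(\eps/t)$ for $t<\eps$, and $V_t\le C/t$ for all $t$, the second inequality
gives $W_\eps(z)\le C\log(1/\eps)e^{\eta L}$. So $z\in\overline D$ by Theorem \ref{thm_main}.
\end{proof}

\noindent
No exponent below $2$ is possible in (a) when $D\subset B_R$. Indeed $\|Fg_j\|\le C\|v_{g_j}\|_X^2$
by Lemma \ref{lem_factor}, and $v_{g_j}\to0$ locally uniformly. Lower bounds for the far field of a
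corner were first obtained by Bl\aa sten and Liu \cite{BL21}. Their bound is doubly exponential in
the parameters of the corner, and uniform over a class of scatterers. The constant in (a) depends
on the scatterer and on $k$, but the bound is a power law and holds for all Herglotz waves,
whatever their order of vanishing at the corner.

\subsection{Open questions}
The following points are not settled here.

\begin{itemize}
\item All our limits are taken at a fixed wavenumber. Is the convergence in Theorem \ref{thm_main}
uniform for $k$ in a compact interval that contains an ITEV?

\item Does Theorem \ref{thm_main} hold for curved corners and edges, for conical points, and for a
H\"older continuous index when $d\ge3$? For the singularities treated in \cite{EH18} there are no
non-scattering wavenumbers, so Theorem \ref{thm_iff}(b) applies to them when $\dim N\le1$.

\item Can the assumption $\dim N\le1$ be removed from Theorem \ref{thm_iff}(b)? The difficulty is
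that different ITEFs could be well approximated in different ranges of $\eps$.
\end{itemize}

\end{document}
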